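\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\gO}{\Omega}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nin}{\noindent}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\lex}{le}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Linear extensions of the Hamming cube]{The number and structure of linear extensions of the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Order the Hamming cube $Q_d=2^{[d]}$ by inclusion and put $N=2^d$. We prove that the number of its linear extensions is
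\[\exp\left[\left(\frac{\pi^2}{3}+o(1)\right)\frac Nd\right]\prod_{k=0}^d\binom dk!.\]
The previous upper bound on the exponent, due to Brightwell and Tetali, was $O(N\log d/d)$. We also describe a typical linear extension. It lists every $k$-set before every $(k+3)$-set, for all $k$, and $3$ is best possible. The interleaving of two consecutive levels has the limit shape of a random integer partition. The proofs combine the FKG inequality with an exact identity for the order polytope.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{linear extension} of an $n$-element poset $P$ is an order-preserving bijection $\sigma:P\to[n]$, and $\lex(P)$ denotes the number of these. We regard the Hamming cube $Q_d$ as the Boolean lattice of subsets of $[d]$, and write $L_k$ for its $k$th level. Put
\[N=2^d,\qquad m_k=|L_k|=\binom dk,\qquad \tau_k=m_0+\dots+m_k.\]
Listing the levels one after another, so that $L_k$ fills the positions in $(\tau_{k-1},\tau_k]$, gives $\prod_k m_k!$ linear extensions. Our first result says how much is gained by letting the levels overlap. (Logarithms are natural throughout.)

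\begin{thm}\label{MT}
\begin{equation}\label{eq.MT}
\log\lex(Q_d)=\sum_{k=0}^d\log m_k!+\frac{\pi^2}{3}\cdot\frac Nd+O\left(\frac{N\log^4d}{d^2}\right).
\end{equation}
\end{thm}

The next two results describe the overlap. From now on $\sigma$ is a uniformly random linear extension of $Q_d$. Given a constant $\alpha>0$, we call $k$ \textit{central} if $\alpha d\le k\le(1-\alpha)d$.

\begin{thm}\label{gap}
With high probability, $\sigma(x)<\sigma(y)$ for all $x,y\in Q_d$ with $|y|\ge|x|+3$. Moreover, for any fixed $\alpha>0$, with high probability every central $k$ satisfies
\begin{equation}\label{extremes}
\begin{split}
\max_{x\in L_k}\sigma(x)&=\tau_{k+1}-\big(m_k^{-1/(d-k)}+o(1)\big)m_{k+1},\\
\min_{x\in L_k}\sigma(x)&=\tau_{k-2}+\big(m_k^{-1/k}+o(1)\big)m_{k-1}.
\end{split}
\end{equation}
\end{thm}

\nin For $k\sim d/2$ both coefficients in \eqref{extremes} tend to $1/4$. The first $(k+2)$-set then appears a quarter of the way through $(\tau_k,\tau_{k+1}]$, and the last $k$-set three quarters of the way through. So the $3$ cannot be replaced by $2$.

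The main transition from $L_k$ to $L_{k+1}$ takes place on the shorter scale
\[\ell_k:=\frac{m_k}{k+1}=\frac{m_{k+1}}{d-k}=\frac1{d+1}\binom{d+1}{k+1}.\]

\begin{thm}\label{shape}
Fix $\alpha>0$ and $s\in\mathbb R$, and let $k=k(d)$ be central. With high probability,
\begin{align*}
|\{x\in L_k:\sigma(x)>\tau_k+s\ell_k\}|&=(\log(1+e^{-s})+o(1))\,\ell_k,\\
|\{y\in L_{k+1}:\sigma(y)\le\tau_k+s\ell_k\}|&=(\log(1+e^{s})+o(1))\,\ell_k.
\end{align*}
\end{thm}

\nin As $s$ varies, the two coefficients trace the curve $e^{-A}+e^{-B}=1$, which is the limit shape of a random integer partition \cite{V}.

\bigskip

\nin\textit{Background.} The problem of estimating $\lex(Q_d)$ is attributed to Stanley. Sha and Kleitman \cite{SK} proved that $\lex(Q_d)\le\prod_k m_k^{m_k}$, which exceeds the trivial lower bound by a factor $e^{O(N)}$. Using Kahn's entropy method \cite{K1,K2}, Brightwell and Tetali \cite{BT} obtained what is, to our knowledge, the best earlier estimate:
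\begin{equation}\label{eq.BT}
\log\lex(Q_d)=\sum_{k}\log m_k!+O(N\log d/d).
\end{equation}
Their argument uses only the regularity of the levels. In that generality the logarithm is needed, as disjoint unions of complete bipartite orders show.

For several other objects on the cube, one knows both the correction to the trivial count and the defects that produce it. Examples are independent sets \cite{KS} and homomorphisms to $\mathbb Z$ \cite{K3,G}; see the survey \cite{Psurvey}. Theorem \ref{gap} is an analogue of Galvin's theorem \cite{G} that a typical homomorphism takes at most five values.

Our starting point was the work of Park \cite{P}, who found the order of the second term in the logarithm of the number of \textit{balanced} independent sets in $Q_d$, those with equally many even and odd vertices. Such sets are the defects of a linear extension. By Theorem \ref{gap}, for central $k$ the first $\tau_k$ elements typically differ from the Hamming ball of radius $k$ by a balanced independent set in $L_k\cup L_{k+1}$. By Theorem \ref{shape}, this set has about $\ell_k\log 2$ vertices on each side. A vertex thus has a constant expected number of neighboring defects, so the defects cannot be treated as isolated. We do not use containers.

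Here is a heuristic for the constant in \eqref{eq.MT}. The density of comparable pairs between $L_k$ and $L_{k+1}$ is $1/\ell_k$. An interleaving of two ordered levels corresponds to a Young diagram, with one cell for each inverted pair. If the comparable pairs were placed at random, the expected number of admissible interleavings would be about $\prod_{i\ge1}(1-(1-1/\ell_k)^i)^{-1}\approx\exp(\pi^2\ell_k/6)$, and $\sum_k\ell_k\sim2N/d$. Compare Brightwell's results on random orders \cite{B}. The constant $\pi^2/6$ also occurs in Korsky's count of Lipschitz functions on sparse random graphs \cite{Ko}.

We work in Stanley's order polytope \cite{St}. Positive correlation and log-concavity are established tools for linear extensions (see \cite{Sh,KY}), and our decomposition of the entropy by parity follows \cite{K1,BT}. The new ingredient is Lemma \ref{main lemma}, which says that the lower neighbors of a vertex arrive almost independently. The reason is that the relevant covariances are nonnegative, their sum is known exactly, and a large correlation between nearby vertices would spread to too many distant ones.

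\bigskip

\nin\textit{Definitions.} For $x\in L_k$, let $\partial^+x\sub L_{k+1}$ and $\partial^-x\sub L_{k-1}$ be its sets of upper and lower neighbors. Let $\cP$ be the polytope of order-preserving maps $Q_d\to[0,N]$, and let $X=(X_x)_{x\in Q_d}$ be uniform on $\cP$. Put
\[D_x=\max_{w\in\partial^-x}X_w,\qquad U_x=\min_{y\in\partial^+x}X_y,\qquad Z(t)=|\{x:X_x\le t\}|,\]
with $D_\emptyset=0$ and $U_{[d]}=N$. Given all other coordinates, $X_x$ is uniform on $[D_x,U_x]$. The law of $X$ is invariant under permutations of $[d]$, and under the map $(X_x)\mapsto(N-X_{[d]\setminus x})$, which we call \textit{duality}. We set $\tau_{-1}=0$.

All asymptotics are for $d\to\infty$, and ``with high probability'' (w.h.p.) means with probability tending to $1$. Implied constants may depend on the fixed parameters $\alpha,\gamma,\eta,s$. For central $k$ we have $m_k=e^{\gO(d)}$ and $m_{k\pm1}=\Theta(m_k)$. Since $\alpha$ is arbitrary, results for central $k$ also apply to $k+O(1)$.

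\bigskip

\nin\textit{Outline.} Section \ref{sec:tools} lists standard facts and Section \ref{sec:ml} contains the two main lemmas. Theorems \ref{MT}, \ref{gap} and \ref{shape} are deduced in Sections \ref{sec:MT}, \ref{sec:gap} and \ref{sec:shape}.

\section{Tools}\label{sec:tools}

Sorting the coordinates divides $\cP$ into congruent simplices, one for each linear extension. This gives the following.

\begin{prop}[\cite{St}]\label{prop:poly}
The volume of $\cP$ is $\lex(Q_d)N^N/N!$. The ranking of the coordinates of $X$ is a uniform linear extension, and the sorted coordinates are distributed as the order statistics of $N$ independent uniform points of $[0,N]$. In particular,
\[Z(t)\sim\mathrm{Bin}(N,t/N)\qquad(0\le t\le N).\]
\end{prop}

We take $\sigma$ to be this ranking, so that $X_x\le t$ if and only if $\sigma(x)\le Z(t)$. By log-concavity of the binomial coefficients, $\tau_k/m_k$ increases with $k$, so it is $O(\sqrt d)$ for $k\le d/2$. Since $N-\tau_{k-1}=\tau_{d-k}$, for every $k$ we get
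\begin{equation}\label{var}
\Var Z(t)\le\min\{t,N-t\}=O(\sqrt d\,m_k)\qquad(\tau_{k-1}\le t\le\tau_k).
\end{equation}

The intersection of $\cP$ with a product of intervals is closed under coordinatewise maximum and minimum. So the continuous FKG inequality applies to it.

\begin{prop}[\cite{FKG,KR}]\label{prop:FKG}
Let $R$ be a product of intervals with $\pr(X\in R)>0$. Conditioned on $X\in R$, any two bounded increasing functions of $X$ have nonnegative covariance, as do any two bounded decreasing functions.
\end{prop}

Since $\cP$ is convex, the Brunn--Minkowski inequality gives the next fact.

\begin{prop}\label{prop:lc}
For nonempty $S\sub Q_d$, both $\pr(\max_{x\in S}X_x\le t)$ and $\pr(\min_{x\in S}X_x>t)$ are log-concave functions of $t\in\mathbb R$.
\end{prop}

We write $h(\cdot)$ for differential entropy. We use the chain rule, subadditivity, and the fact that the uniform law on a set has the largest entropy among laws supported there. Finally, for $a\ge1$,
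\begin{equation}\label{J}
J(a):=-\int_0^1\log(1-u^a)\,du=\sum_{j\ge1}\frac1{j(aj+1)}=\frac{\pi^2}{6a}+O(a^{-2}).
\end{equation}

\section{Main Lemmas}\label{sec:ml}

The first lemma bounds a local event by a binomial tail. Its proof is modeled on the usual proof of Shearer's inequality \cite{CGFS}.

\begin{lem}\label{lem:tail}
For any $k$, nonempty $S\sub L_k$ and $0<t<N$,
\begin{align*}
\pr\big(\min_{x\in S}X_x>t\big)&\le\pr(Z(t)\le\tau_{k-1})^{|S|/m_k},\\
\pr\big(\max_{x\in S}X_x\le t\big)&\le\pr(Z(t)\ge\tau_k)^{|S|/m_k}.
\end{align*}
\end{lem}

\begin{proof}
By duality it is enough to prove the first bound. Enumerate $L_k$ as $x_1,\dots,x_{m_k}$. Let $E_i=\{X_{x_i}>t\}$ and $q_i=\pr(E_i\mid E_1\cap\dots\cap E_{i-1})$. Proposition \ref{prop:FKG} gives $\pr(E_i\mid\bigcap_{j\in I}E_j)\le q_i$ for all $I\sub[i-1]$. Hence every $S'\sub L_k$ satisfies
\[\pr\big(\min_{x\in S'}X_x>t\big)\le\prod_{i:\,x_i\in S'}q_i.\]
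Let $S'$ run over the images of $S$ under the $d!$ permutations of $[d]$, and take geometric means. The left side is the same for all these $S'$, and each $x_i$ lies in a fraction $|S|/m_k$ of them. So
\[\pr\big(\min_{x\in S}X_x>t\big)\le\Big(\prod_iq_i\Big)^{|S|/m_k}=\pr\big(\min_{x\in L_k}X_x>t\big)^{|S|/m_k}.\]
If $X>t$ on $L_k$, then the same holds on all higher levels, and $Z(t)\le\tau_{k-1}$.
\end{proof}

By \eqref{var} and Bernstein's inequality, it follows that for fixed $\eta>0$ and $S\sub L_k$,
\begin{equation}\label{tail}
\pr\big(\min_{x\in S}X_x>\tau_{k-1}+\eta m_k\big),\ \ \pr\big(\max_{x\in S}X_x\le\tau_k-\eta m_k\big)\ \le\ e^{-\gO(|S|/\sqrt d)}.
\end{equation}

\begin{cor}\label{cor:window}
Fix $\eta>0$. If $k$ is central and $S\sub L_k$ has size $\Theta(d)$, then with probability $1-e^{-\gO(\sqrt d)}$,
\[\big|\min_{x\in S}X_x-\tau_{k-1}\big|\le\eta m_k\quad\text{and}\quad\big|\max_{x\in S}X_x-\tau_k\big|\le\eta m_k.\]
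In particular, each $x\in L_k$ has $X_x\in[\tau_{k-1}-\eta m_k,\tau_k+\eta m_k]$ with probability $1-e^{-\gO(\sqrt d)}$.
\end{cor}

\begin{proof}
Two of the four inequalities are given by \eqref{tail}. If $X_x>\tau_k+\eta m_k$, then $X>\tau_k+\gO(m_{k+1})$ on all of $\partial^+x$. By \eqref{tail} this has probability $e^{-\gO(\sqrt d)}$, and we sum over $x\in S$. The last inequality is dual.
\end{proof}

We can now prove the near-independence of neighbors.

\begin{lem}\label{main lemma}
Let $k$ be central, $x\in L_k$, $y\in L_{k+1}$ and $a=k+1$. Write $p=p(t)=\pr(X_x>t)$ and $P(t)=\pr(D_y\le t)$. There is a constant $C=C(\alpha)$ such that
\begin{enumerate}
\item[(a)] if $d^{-2}\le p\le1/2$, then $0\le P(t)-(1-p)^a=O(p\log^2d)$;
\item[(b)] if $p\ge C\log d/d$, then $P(t)\le d^{-4}$.
\end{enumerate}
\end{lem}

\begin{remark}\label{rmk:dual}
By duality, the lemma also holds with $a$, $p$ and $P$ replaced by $d-k+1$, $\pr(X_x\le t)$ and $\pr(U_w>t)$, where $w\in L_{k-1}$. Using the trivial bound $P\ge1-ap$ when $p<d^{-2}$, we obtain, uniformly in $t$,
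\begin{equation}\label{poisson}
\begin{split}
\pr(D_y\le t)&=\exp[-(k+1)\pr(X_x>t)]+o(1),\\
\pr(U_w>t)&=\exp[-(d-k+1)\pr(X_x\le t)]+o(1).
\end{split}
\end{equation}
\end{remark}

\begin{proof}[Proof of Lemma \ref{main lemma}]
(a) Corollary \ref{cor:window} shows that $\tau_{k-2}\le t\le\tau_{k+1}$, so $\Var Z(t)=O(\sqrt d\,m_k)$ by \eqref{var}. For $v\in Q_d$, let $I_v$ be the indicator of $\{X_v\le t\}$. For $u,v\in L_k$, the correlation coefficient of $I_u$ and $I_v$ depends only on $r=|u\setminus v|$. Call it $\rho_r$; it is nonnegative by Proposition \ref{prop:FKG}.

We claim that $\rho_r\ge\rho_1^r$ for $r\le\min\{k,d-k\}$. Take $u,v,w\in L_k$ with $|u\setminus v|=r-1$, $|v\setminus w|=1$ and $|u\setminus w|=r$. Given either value of $I_v$, the covariance of $I_u$ and $I_w$ is nonnegative, again by Proposition \ref{prop:FKG}. Also, $\E[I_u\mid I_v]$ and $\E[I_w\mid I_v]$ are affine functions of $I_v$, with slopes $\rho_{r-1}$ and $\rho_1$. Therefore
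\[\Cov(I_u,I_w)\ge\Cov\big(\E[I_u\mid I_v],\E[I_w\mid I_v]\big)=\rho_{r-1}\rho_1\,p(1-p),\]
and the claim follows by induction.

Every term in $\Var Z(t)=\sum_{u,v\in Q_d}\Cov(I_u,I_v)$ is nonnegative. Keeping only the pairs in $L_k$ with $|u\setminus v|=r$ gives
\[m_k\binom kr\binom{d-k}r\rho_1^r\,p(1-p)=O(\sqrt d\,m_k).\]
So $(\alpha d/r)^{2r}\rho_1^r\le d^3$ for large $d$. With $r=\lceil\log d\rceil$ this yields
\begin{equation}\label{rho}
\rho_1=O(\log^2d/d^2).
\end{equation}

To pass from pairs to all of $\partial^-y$, we use an argument of Lebowitz \cite{L} (see also \cite{New}). Write $I_1,\dots,I_a$ for the indicators of the vertices in $\partial^-y$. Any two of them have correlation $\rho_1$. The variables $I_j$, $\prod_{i<j}I_i$ and $\sum_{i<j}I_i-\prod_{i<j}I_i$ are all decreasing functions of $X$, so
\[0\le\Cov\Big(\prod_{i<j}I_i,\,I_j\Big)\le\sum_{i<j}\Cov(I_i,I_j)\le a\rho_1p.\]
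Induction on $j$ gives $0\le\E\prod_{i\le a}I_i-(1-p)^a\le a^2\rho_1p$. With \eqref{rho}, this is (a).

(b) Let $p_0=\log d/(4a)$, and choose $t_0>t_1$ with $p(t_0)=p_0$ and $p(t_1)=2p_0$. By (a), $P(t_0)\sim d^{-1/4}$ and $P(t_1)\sim d^{-1/2}$. Put $t^*=t_0-16(t_0-t_1)$. Both $p$ and $P$ are log-concave by Proposition \ref{prop:lc}, so for large $d$,
\[p(t^*)\le2^{16}p_0\quad\text{and}\quad P(t^*)\le P(t_0)\big(P(t_1)/P(t_0)\big)^{16}\le d^{-4}.\]
If $p(t)>2^{16}p_0$, then $t<t^*$, and hence $P(t)\le d^{-4}$.
\end{proof}

\section{Proof of Theorem \ref{MT}}\label{sec:MT}

In this section $\alpha=1/3$ and $\eps=d^{-4}$. The noncentral levels together contain $Ne^{-\gO(d)}$ vertices. Put $J_k=J(k+1)+J(d-k+1)$. For central $k$, \eqref{J} gives $m_kJ_k=\frac{\pi^2}6(\ell_k+\ell_{k-1})+O(m_k/d^2)$. Since $\sum_k\ell_k=2N/(d+1)+O(1)$,
\begin{equation}\label{sumJ}
\sum_{k\text{ even, central}}m_kJ_k=\frac{\pi^2N}{3d}+O(N/d^2).
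\end{equation}
The entropy $h(X)$ is the logarithm of the volume of $\cP$. By Proposition \ref{prop:poly} and Stirling's formula, Theorem \ref{MT} is therefore equivalent to
\begin{equation}\label{main task}
h(X)=\sum_km_k\log m_k+\frac{\pi^2N}{3d}+O(N\log^4d/d^2).
\end{equation}

\begin{proof}[Proof of the upper bound in \eqref{main task}]
For $x\in L_k$, write $h_k=h(X_x)$, and let $D_k$ and $U_k$ have the laws of $D_x$ and $U_x$. Set $U_{-1}=0$ and $D_{d+1}=N$. Given the even levels, the remaining coordinates $X_y$ are independent and uniform on the intervals $[D_y,U_y]$. Thus
\[h(X)\le\sum_{k\text{ even}}m_kh_k+\sum_{k\text{ odd}}m_k\,\E\log(U_k-D_k).\]
In the second sum we use $m\log z\le m\log m-m+z$. For even $k$, put $w_k=\E D_{k+1}-\E U_{k-1}$. Telescoping gives
\[\sum_{k\text{ odd}}\E(U_k-D_k)+\sum_{k\text{ even}}w_k=N=\sum_km_k,\]
and hence
\begin{equation}\label{Gamma}
h(X)\le\sum_km_k\log m_k+\sum_{k\text{ even}}\Gamma_k,\qquad\Gamma_k:=m_k(h_k-\log m_k+1)-w_k.
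\end{equation}

Fix an even $k$ and $x\in L_k$. Let $f$ be the density of $X_x$, and let $p=p(t)=\pr(X_x>t)$. We have $w_k=\int_0^Nc(t)\,dt$, where
\[c(t)=1-\pr(D_{k+1}\le t)-\pr(U_{k-1}>t).\]
The two probabilities here are at most $1-p$ and $p$ respectively, so $c\ge0$. The inequality $z(1-\log z)\le\lambda-z\log\lambda$ holds for all $z\ge0$ and $\lambda>0$. Taking $z=m_kf(t)$ and $\lambda=c(t)+\eps$, and integrating over $[0,N]$, gives
\begin{equation}\label{calib}
\Gamma_k\le\eps N+m_k\int_0^Nf(t)\log\frac1{c(t)+\eps}\,dt.
\end{equation}
The integral is at most $4\log d$, so the noncentral levels contribute at most $O(N/d^3)$ to $\sum\Gamma_k$.

Now let $k$ be central, and use the notation of Lemma \ref{main lemma}. Under the measure $f(t)\,dt$, the variable $p$ is uniform on $[0,1]$. When $p\le1/2$, the dual form of Lemma \ref{main lemma}(b) gives $\pr(U_{k-1}>t)\le\eps$, so $c(t)+\eps\ge1-P(t)$. We divide $[0,1/2]$ into three ranges.
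\begin{itemize}
\item The range $p<d^{-2}$ contributes at most $4d^{-2}\log d$ to the integral.
\item For $d^{-2}\le p\le C\log d/d$, Lemma \ref{main lemma}(a) and the bound $1-(1-p)^a\ge\min\{1,ap\}/2$ give
\[1-P(t)\ge\big(1-(1-p)^a\big)\big(1-O(\log^3d/d)\big).\]
So this range contributes at most $J(k+1)+O(\log^4d/d^2)$.
\item The range $C\log d/d<p\le1/2$ contributes at most $O(d^{-4})$, by Lemma \ref{main lemma}(b).
\end{itemize}
Dually, the range $p\ge1/2$ contributes at most $J(d-k+1)+O(\log^4d/d^2)$. Therefore
\[\Gamma_k\le\eps N+m_kJ_k+O(m_k\log^4d/d^2),\]
and \eqref{sumJ} and \eqref{Gamma} finish the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{main task}]
Since $h(X)\ge h(Y)$ for any random point $Y$ of $\cP$, it is enough to construct a $Y$ for which the inequalities above are nearly tight. Let $k_0$ and $k_1$ be the smallest and largest odd central integers. We treat three types of levels. All coordinates of the first two types are independent.

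\medskip
\nin\textit{Levels outside $[k_0,k_1]$.} For $x\in L_k$, let $Y_x$ be uniform on $[\tau_{k-1},\tau_k]$. Then $h(Y_x)=\log m_k$.

\medskip
\nin\textit{Even levels in $[k_0,k_1]$.} Put $a=k+1$, $b=d-k+1$ and $\phi(u)=1-u^a-(1-u)^b$. On $[0,1]$,
\begin{equation}\label{phi}
\gO(\min\{1,du,d(1-u)\})\le\phi(u)\le(1-u^a)(1-(1-u)^b).
\end{equation}
For $x\in L_k$, let $Y_x=g(\xi_x)$, where $\xi_x$ is uniform on $[0,1]$ and $g'=m_k/(\phi+\eps)$. Using \eqref{phi} and $\log(1+z)\le\sqrt z$, we get
\begin{equation}\label{even}
\begin{split}
h(Y_x)&=\log m_k-\int_0^1\log(\phi+\eps)\\
&\ge\log m_k+J_k-\int_0^1\sqrt{\eps/\phi}\ \ge\ \log m_k+J_k-O(d^{-2}).
\end{split}
\end{equation}

Let $M^+$ be the maximum of $a$ of these $Y_x$, and $M^-$ the minimum of $b$ of them. Then $\E M^+-\E M^-=\int_0^1g'\phi\le m_k$. We choose the additive constant in $g$ so that
\begin{equation}\label{means}
\E M^-=\tau_{k-1},\qquad\text{and hence}\qquad\E M^+\le\tau_k.
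\end{equation}
Let $\delta=6\log d/d$. By \eqref{phi}, $g(1)-g(0)=O(m_k)$, and $g$ varies by $O(m_k\log d/d)$ on each of $[0,\delta]$ and $[1-\delta,1]$. Since $(1-\delta)^a$ and $(1-\delta)^b$ are at most $d^{-2}$,
\begin{equation}\label{second}
\E(g(1)-M^+)^2,\ \ \E(M^--g(0))^2\ =\ O(m_k^2\log^2d/d^2).
\end{equation}

\medskip
\nin\textit{Odd levels in $[k_0,k_1]$.} For $y\in L_k$, let $D$ be the maximum of $Y$ on $\partial^-y$ and $U$ the minimum of $Y$ on $\partial^+y$. As exceptions, take $D=\tau_{k-1}$ if $k=k_0$, and $U=\tau_k$ if $k=k_1$. Put $W=U-D$.

By \eqref{means}, $\E W\ge m_k$. By \eqref{second}, $W$ is a constant plus a nonnegative variable with second moment $O(m_k^2\log^2d/d^2)$. In particular $W\ge\E W/2>0$ always, for large $d$. Given the coordinates of the first two types, choose the $Y_y$ independently and uniformly from their intervals $[D,U]$. Since $\log z\ge(z-1)-(z-1)^2$ for $z\ge1/2$, the conditional entropy of $Y_y$ is
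\begin{equation}\label{odd}
\E\log W\ge\log\E W-\frac{\Var W}{(\E W)^2}\ge\log m_k-O(\log^2d/d^2).
\end{equation}

\medskip
The resulting $Y$ respects every cover relation, and $Y_\emptyset\ge0$ and $Y_{[d]}\le N$. So $Y\in\cP$. The chain rule, with \eqref{even}, \eqref{odd} and \eqref{sumJ}, gives
\[h(Y)\ge\sum_km_k\log m_k+\frac{\pi^2N}{3d}-O(N\log^2d/d^2).\]
Here any even central level outside $[k_0,k_1]$ has size $Ne^{-\gO(d)}$ and is absorbed in the error.
\end{proof}

\section{Proof of Theorem \ref{gap}}\label{sec:gap}

We first prove \eqref{extremes}, and then deal with the levels near the bottom and top of the cube.

\begin{proof}[Proof of \eqref{extremes}]
By duality we need only consider the maximum. Let $k$ be central, and put
\[m=m_{k+1},\qquad b=d-k,\qquad\theta=m_k^{-1/b}.\]
Then $\theta$ is bounded away from $0$ and $1$. Fix a small $\gamma>0$, and then $\eta>0$ sufficiently small in terms of $\alpha$ and $\gamma$. Set
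\[t^-=\tau_{k+1}-(\theta+\gamma)m,\qquad t^+=\tau_{k+1}-(\theta-\gamma)m.\]
We will show that
\begin{equation}\label{ext task}
\pr\big(t^-<\max_{x\in L_k}X_x\le t^+\big)=1-e^{-\gO(\sqrt d)}.
\end{equation}
This suffices. Indeed, by \eqref{var} and Chebyshev's inequality, $|Z(t^\pm)-t^\pm|\le\gamma m$ with probability $1-e^{-\gO(d)}$, and we may take a union bound over $k$.

For $x\in L_k$ and $y\in\partial^+x$, let $D'_y$ be the maximum of $X$ on $\partial^-y\setminus\{x\}$. Given the coordinates outside $T_x:=\{x\}\cup\partial^+x$, the density of $X_x$ is proportional to
\begin{equation}\label{psi}
\psi(t)=\mathbf 1_{\{t\ge D_x\}}\prod_{y\in\partial^+x}\big(U_y-\max\{t,D'_y\}\big)_+.
\end{equation}

\medskip
\nin\textit{Upper bound.} Consider the following events, which are determined by the coordinates outside $T_x$:
\begin{enumerate}
\item[(i)] $D_x>\tau_k+\eta m$;
\item[(ii)] at least $\eta b$ vertices $y\in\partial^+x$ have $U_y>\tau_{k+1}+\eta m$;
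\item[(iii)] at least $\eta b$ vertices $y\in\partial^+x$ have $D'_y>\tau_k+\eta m$.
\end{enumerate}
Each forces an event as in \eqref{tail} on a set $S$ of size $\gO(d^2)$. In (i), some $w\in\partial^-x$ has $X_w>\tau_k+\eta m$, and $S$ consists of the supersets of $w$ in $L_{k+1}$. In (ii), $S\sub L_{k+2}$ is the union of the relevant sets $\partial^+y$; each vertex lies in at most two of them. In (iii), for each relevant $y=x\cup\{j\}$ choose $w_j\in\partial^-y\setminus\{x\}$ with $X_{w_j}>\tau_k+\eta m$. Then $S\sub L_{k+1}$ consists of the sets $w_j\cup\{j'\}$ with $j'\notin x\cup\{j\}$; each arises from at most two values of $j$.

In each case there are at most $(d+1)^d$ possibilities for $S$. So by \eqref{tail}, the probability that one of (i)--(iii) holds for some $x\in L_k$ is $e^{-\gO(d^{3/2})}$.

Condition on the coordinates outside $T_x$, and suppose that none of (i)--(iii) holds. Put $t_1=\tau_k+2\eta m$. Each factor of the product in \eqref{psi} is nonincreasing in $t$, and $D_x\le t_1-\eta m$. So the conditional density at $t_1$ is at most $1/(\eta m)$. At least $(1-2\eta)b$ vertices $y$ have both $U_y\le\tau_{k+1}+\eta m$ and $D'_y\le t_1$. For such a $y$ and $t\ge t^+$,
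\[(U_y-t)_+\le\frac{\theta-\gamma+\eta}{1-\eta}\,(U_y-t_1)_+\le(\theta-\gamma/2)(U_y-t_1)_+.\]
Moreover, $\psi$ vanishes beyond $t^++m$. Hence the conditional probability that $X_x>t^+$ is at most
\[\eta^{-1}(\theta-\gamma/2)^{(1-2\eta)b}\le\eta^{-1}(\theta-\gamma/4)^b=e^{-\gO(d)}/m_k.\]
Summing over $x\in L_k$ gives the upper bound in \eqref{ext task}.

\medskip
\nin\textit{Lower bound.} Greedily choose $F\sub L_k$ with $|F|\ge m_k/d^2$ such that no two members have a common upper neighbor. The sets $T_x$ with $x\in F$ are disjoint, and there are no edges between them. Condition on all coordinates outside their union. The $X_x$ with $x\in F$ are then independent, with densities given by \eqref{psi}.

Call $x\in F$ \textit{typical} if $\tau_{k-2}\le D_x\le\tau_k$ and every $y\in\partial^+x$ satisfies
\[|U_y-\tau_{k+1}|\le\eta m\quad\text{and}\quad|D'_y-\tau_k|\le\eta m.\]
This is determined by the conditioning. By Corollary \ref{cor:window} and Markov's inequality, at least half of $F$ is typical with probability $1-e^{-\gO(\sqrt d)}$.

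For typical $x$, the function $\psi$ is at most $((1+2\eta)m)^b$ and is supported on an interval of length $O(m)$. On $[t^-,t^-+\eta m]$ it is at least $((\theta+\gamma-2\eta)m)^b$. So the conditional probability that $X_x>t^-$ is at least
\[\gO\big((\theta+\gamma/2)^b\big)=e^{\gO(d)}/m_k.\]
If there are at least $m_k/(2d^2)$ typical vertices, then by independence one of them has $X_x>t^-$ with conditional probability $1-\exp(-e^{\gO(d)})$. This proves \eqref{ext task}.
\end{proof}

For the first assertion of the theorem, it is enough to show that w.h.p.
\begin{equation}\label{three}
\max_{x\in L_j}X_x<\min_{y\in L_{j+3}}X_y
\end{equation}
for all $0\le j\le d-3$. Fix a small $\alpha>0$. The coefficients in \eqref{extremes} are bounded away from $0$. So w.h.p., whenever $j$ and $j+3$ are both central, $L_j$ is listed before position $\tau_{j+1}$ and $L_{j+3}$ after it. By duality, it remains to consider $j\le\alpha d$.

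For such $j$, put $t_j=\sqrt\alpha\,m_{j+1}$. For large $d$ we have $m_i/m_{i+1}\le2\alpha$ for all $i\le j$, so $\tau_j\le4\alpha m_{j+1}\le t_j/2$. For $x\in L_j$, Lemma \ref{lem:tail} with $S=\partial^+x$ and the Chernoff bound give
\[\pr(X_x>t_j)\le\big(e^{-t_j/8}\big)^{(d-j)/m_{j+1}}\le e^{-\sqrt\alpha\,d/16}.\]
There are at most $(e/\alpha)^{\alpha d}$ sets of size at most $\alpha d$, so for small $\alpha$ these probabilities sum to $o(1)$.

For $y\in L_{j+3}$, we apply Lemma \ref{lem:tail} with $S=\partial^-y$, together with the bound $\pr(Z(t)\ge n)\le(et/n)^n$ for $n=m_{j+2}$. This gives
\[\sum_{y\in L_{j+3}}\pr(X_y\le t_j)\le\left(\frac{ed}{j+3}\right)^{j+3}\left(\frac{e\sqrt\alpha\,(j+2)}{d-j-1}\right)^{j+3}\le(2e^2\sqrt\alpha)^{j+3}.\]
Altogether, the probability that \eqref{three} fails for some $j$ is at most
\[2\sum_{j\ge0}(2e^2\sqrt\alpha)^{j+3}+o(1).\]
Letting $\alpha\to0$ completes the proof. \qed

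\section{Proof of Theorem \ref{shape}}\label{sec:shape}

Write $\ell=\ell_k$ and $t(s)=\tau_k+s\ell$. All estimates below are uniform for $s$ in a bounded interval. For $x\in L_k$ and $y\in L_{k+1}$, put
\[A(s)=(k+1)\,\pr(X_x>t(s)),\qquad B(s)=(d-k)\,\pr(X_y\le t(s)).\]
Then $\ell A(s)$ and $\ell B(s)$ are the expectations of
\begin{equation}\label{counts}
|\{x\in L_k:X_x>t(s)\}|\quad\text{and}\quad|\{y\in L_{k+1}:X_y\le t(s)\}|.
\end{equation}
We determine $A$ and $B$ from two relations.

First, $\E Z(t)=t$ gives
\[s\ell=\sum_{|v|>k}\pr(X_v\le t(s))-\sum_{|v|\le k}\pr(X_v>t(s)).\]
By Corollary \ref{cor:window}, the levels $k-1$ and $k+2$ contribute $m_ke^{-\gO(\sqrt d)}=o(\ell)$. If $|v|\le k-2$, then $v$ has $\gO(d^2)$ supersets in $L_k$, so its term is $e^{-\gO(d^{3/2})}$ by \eqref{tail}. The same holds for $|v|\ge k+3$, using the subsets of $v$ in $L_{k+1}$. Hence
\begin{equation}\label{rel1}
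B(s)-A(s)=s+o(1).
\end{equation}

Second, fix $s_1<s_2$. Since $X_x$ is conditionally uniform on $[D_x,U_x]$,
\[A(s_1)-A(s_2)=\frac{m_k}\ell\,\E\,\frac{\big|[t(s_1),t(s_2)]\cap[D_x,U_x]\big|}{U_x-D_x}.\]
The ratio in the expectation is at most $1$. For any fixed $\eta>0$, Corollary \ref{cor:window} shows that $D_x<t(s_1)$ and $|U_x-D_x-m_k|\le\eta m_k$ outside an event of probability $e^{-\gO(\sqrt d)}$. Using \eqref{poisson} at level $k+1$, we conclude that
\[A(s_1)-A(s_2)=\int_{s_1}^{s_2}\pr(U_x>t(s))\,ds+o(1)=\int_{s_1}^{s_2}e^{-B(s)}\,ds+o(1).\]
In the same way, $B(s_2)-B(s_1)=\int_{s_1}^{s_2}e^{-A(s)}\,ds+o(1)$. Adding these and using \eqref{rel1} gives
\begin{equation}\label{rel2}
\int_{s_1}^{s_2}e^{-A(s)}(1+e^{-s})\,ds=s_2-s_1+o(1).
\end{equation}

The function $A$ is nonincreasing. For fixed $\gamma>0$, applying \eqref{rel2} on $[s,s+\gamma]$ and on $[s-\gamma,s]$ therefore yields
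\[\frac1{1+e^{-s+\gamma}}-o(1)\le e^{-A(s)}\le\frac1{1+e^{-s-\gamma}}+o(1).\]
So $A(s)\to\log(1+e^{-s})$, and $B(s)\to\log(1+e^s)$ by \eqref{rel1}.

By Proposition \ref{prop:FKG}, each count in \eqref{counts} has variance at most $\Var Z(t(s))$, which is $O(\sqrt d\,m_k)=o(\ell^2)$. So w.h.p.\ each is within $o(\ell)$ of its mean. Likewise, w.h.p.\ $Z(t(s-\gamma))<t(s)<Z(t(s+\gamma))$, and then
\[\{v:X_v\le t(s-\gamma)\}\sub\{v:\sigma(v)\le t(s)\}\sub\{v:X_v\le t(s+\gamma)\}.\]
Since $\gamma$ is arbitrary and the limits are continuous in $s$, the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{B} G. Brightwell, Linear extensions of random orders, \textit{Discrete Math.} 125 (1994), 87--96.

\bibitem{BT} G. Brightwell and P. Tetali, The number of linear extensions of the Boolean lattice, \textit{Order} 20 (2003), 333--345.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, Some intersection theorems for ordered sets and graphs, \textit{J. Combin. Theory Ser. A} 43 (1986), 23--37.

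\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Correlation inequalities on some partially ordered sets, \textit{Comm. Math. Phys.} 22 (1971), 89--103.

\bibitem{G} D. Galvin, On homomorphisms from the Hamming cube to $\mathbb Z$, \textit{Israel J. Math.} 138 (2003), 189--213.

\bibitem{K1} J. Kahn, An entropy approach to the hard-core model on bipartite graphs, \textit{Combin. Probab. Comput.} 10 (2001), 219--237.

\bibitem{K3} J. Kahn, Range of cube-indexed random walk, \textit{Israel J. Math.} 124 (2001), 189--201.

\bibitem{K2} J. Kahn, Entropy, independent sets and antichains: a new approach to Dedekind's problem, \textit{Proc. Amer. Math. Soc.} 130 (2002), 371--378.

\bibitem{KY} J. Kahn and Y. Yu, Log-concave functions and poset probabilities, \textit{Combinatorica} 18 (1998), 85--99.

\bibitem{KR} S. Karlin and Y. Rinott, Classes of orderings of measures and related correlation inequalities. I, \textit{J. Multivariate Anal.} 10 (1980), 467--498.

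\bibitem{KS} A. D. Korshunov and A. A. Sapozhenko, The number of binary codes with distance 2, \textit{Problemy Kibernet.} 40 (1983), 111--130.

\bibitem{Ko} S. Korsky, Lipschitz functions on sparse graphs II, arXiv:2605.25515.

\bibitem{L} J. L. Lebowitz, Bounds on the correlations and analyticity properties of ferromagnetic Ising spin systems, \textit{Comm. Math. Phys.} 28 (1972), 313--321.

\bibitem{New} C. M. Newman, Normal fluctuations and the FKG inequalities, \textit{Comm. Math. Phys.} 74 (1980), 119--128.

\bibitem{P} J. Park, Note on the number of balanced independent sets in the Hamming cube, \textit{Electron. J. Combin.} 29 (2022).

\bibitem{Psurvey} J. Park, Asymptotic enumeration via graph containers and entropy, arXiv:2512.02995.

\bibitem{SK} J. Sha and D. J. Kleitman, The number of linear extensions of subset ordering, \textit{Discrete Math.} 63 (1987), 271--278.

\bibitem{Sh} L. A. Shepp, The XYZ conjecture and the FKG inequality, \textit{Ann. Probab.} 10 (1982), 824--827.

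\bibitem{St} R. P. Stanley, Two poset polytopes, \textit{Discrete Comput. Geom.} 1 (1986), 9--23.

\bibitem{V} A. M. Vershik, Statistical mechanics of combinatorial partitions, and their limit shapes, \textit{Funct. Anal. Appl.} 30 (1996), 90--105.

\end{thebibliography}

\end{document}
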